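\documentclass[11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Arr}{\mathcal{A}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\rank}{\operatorname{rank}}

\title{Halving by Fewer Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider cutting many point sets in $\R^d$, of total size $m$, by as few hyperplanes as possible, so that no cell keeps more than half (or another prescribed fraction) of any set. Let $\opt$ be the minimum number of hyperplanes. In the plane, Har-Peled and Zheng find $O((\opt\log\opt)^{3/2})$ such lines in polynomial time. We reduce this to $O((\opt/\log\opt)^{3/2})$. In any fixed dimension we find $O(\opt^{2-1/d}\log^{1-1/d}\opt)$ hyperplanes in polynomial time, where their method gives $O(\opt^d)$.

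Given more time, the exponent drops to one. We compute $(d+1)^2\,\opt$ hyperplanes in $2^{O(\opt\log\opt)}m^{O(1)}$ time, and $O(\opt^{1+\delta})$ hyperplanes in quasi-polynomial time, for any fixed $\delta>0$. We also show that lines in the plane have weak $\eps$-cuttings of size $O(\eps^{-3/2})$.
\end{abstract}

\section{Introduction}

Divide and conquer on geometric data starts by splitting the data. Hyperplanes are the simplest tool for this job, since the cell containing a point is found by evaluating a few linear functions. By the ham-sandwich theorem, one hyperplane bisects $d$ sets in $\R^d$. With many more sets, several hyperplanes are needed, and the question is how close to the minimum number an efficient algorithm can get.

\subsection{The problem: Cutting many point sets by few planes}

Throughout, $d\ge2$ is a constant, and a \emph{plane} is a hyperplane in $\R^d$.

\begin{problem}\label{prob}
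In the \emph{reduction problem} we are given finite sets $P_1,\ldots,P_k\subset\R^d$, which may overlap, and integer capacities $b_1,\ldots,b_k\ge1$. Put $P=\bigcup_iP_i$ and $m=\sum_i|P_i|$. A region is \emph{good} if it contains at most $b_i$ points of $P_i$ for every $i$, and is \emph{bad} otherwise. A \emph{solution} is a set $L$ of planes avoiding $P$, such that all the cells of the arrangement $\Arr(L)$ are good. We seek a small solution, and write $\opt$ for the minimum size of one.
\end{problem}

Prescribing a fraction $\xi_i$ for $P_i$ means taking $b_i=\lfloor\xi_i|P_i|\rfloor$, and \emph{halving} is the case $\xi_i=1/2$. The case $b_i=|P_i|-1$ is the problem of stabbing convex polytopes by planes. One could also let the planes pass through points, and require the faces of all dimensions to be good. This changes $\opt$ by at most a factor of two, as each plane can be replaced by two nearby translates.

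\paragraph{Known algorithms.}
Har-Peled and Jones \cite{HJ18} showed that a greedy algorithm finds a solution of size $O(\opt\log m)$. Har-Peled and Zheng \cite{HZ23} note that the work of Chekuri \emph{et al.}\ \cite{CIQ22} gives $O(\opt\log k)$ when all $\xi_i\ge1/2$. Their own main result is a bound that depends on $\opt$ alone: for $d=2$, they compute $O(\opt^{3/2}\log^{3/2}\opt)$ lines in polynomial time. For larger $d$, their method yields $O(\opt^d)$ planes. We know of no later improvement of either bound.

\paragraph{The challenge.}
One would like a solution of size near-linear in $\opt$, however many sets there are. An exact algorithm that is fixed-parameter tractable in $\opt$ is unlikely to exist. Indeed, separating red points from blue points by lines is a halving problem, with one set for each bichromatic pair, and it is W[1]-hard \cite{BGL17}. Parameterized approximation has been studied for stabbing rectangles by axis-parallel lines \cite{CEL26}.

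\subsection{Background}

\paragraph{Weak cuttings.}
A \emph{weak $\eps$-cutting} for a set $X$ of planes is a set $W$ of planes such that each open cell of $\Arr(W)$ meets at most $\eps|X|$ planes of $X$. The notion comes from \cite{HZ23}, where it is used for rounding, and where the bounds $O(\eps^{-3/2}\log^{3/2}\eps^{-1})$ for $d=2$ and $O(\eps^{-d})$ in general are proved. It resembles the notion of a weak $\eps$-net for convex sets. For such nets in the plane, Rubin \cite{Rub22} proved the bound $O(\eps^{-3/2-\gamma})$ for every $\gamma>0$, and He \cite{He26} recently removed the $\gamma$. For $d\ge3$, Bhore \emph{et al.}\ \cite{BBZ26} proved polynomially superlinear lower bounds for weak nets.

\paragraph{Reweighting.}
Like \cite{HZ23}, we follow the round-and-cut paradigm \cite{CFLP00}: a failed attempt to round a fractional solution has to explain itself by a violated inequality. We process these inequalities by multiplicative weights, as Clarkson \cite{Cla93} and Br\"onnimann and Goodrich \cite{BG95} do. The inequalities of \cite{HZ23} say that a bad convex region must be crossed. Our main algorithms use stronger ones. Each of them records that an exhaustive search for a certain kind of small solution found nothing.

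\subsection{Our results}

\paragraph{Smaller weak cuttings.}
Lines in the plane have weak $\eps$-cuttings of size $O(\eps^{-3/2})$, see Theorem~\ref{thm:cutting}. The proof is short, and needs no bound on the complexity of many faces.

\paragraph{Below $\opt^{3/2}$ in the plane.}
Rounding by these cuttings would give $O(\opt^{3/2})$ lines. We go further, and compute
\[
O\bigl((\opt/\log\opt)^{3/2}\bigr)
\]
lines in randomized polynomial time, see Theorem~\ref{thm:plane}. This improves \cite{HZ23} by a factor of $\log^3\opt$. The idea is to use a coarser cutting, whose cells may each still need about $\log\opt$ lines. Either every cell can be completed in many independent ways, and then one random sample completes all the cells together, or we obtain a violated inequality.

\paragraph{A constant factor.}
In any fixed dimension, a solution of size at most $(d+1)^2\,\opt$ can be computed in $2^{O(\opt\log\opt)}m^{O(1)}$ time, see Theorem~\ref{thm:fpt}. This is polynomial time when $\opt=O(\log m/\log\log m)$. The case of many sets and a small optimum was the motivation of \cite{HZ23}, whose approximation ratio grows with $\opt$.

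\paragraph{Better exponents.}
A trade-off between time and size (Lemma~\ref{lem:tradeoff}) leads to Theorem~\ref{thm:main}. It gives
\[
O\bigl(\opt^{2-1/d}\log^{1-1/d}\opt\bigr)
\]
planes in deterministic polynomial time, so the exponent is below $2$ in every dimension. It also gives $O(\opt^{1+\delta})$ planes in quasi-polynomial time, for every fixed $\delta>0$.

\paragraph{Near-linear size in polynomial time.}
If capacities may be exceeded by a factor of $1+\delta$, for a fixed $\delta>0$, then $O(\opt\log\opt)$ planes can be found in polynomial time (Theorem~\ref{thm:slack}). With exact capacities and $P\subseteq\{0,\ldots,U\}^d$, the bound is $O(\opt\log\opt\log U)$ (Theorem~\ref{thm:grid}).

\paragraph{What we do not achieve.}
For exact capacities, arbitrary coordinates and polynomial time, the planar exponent remains $3/2$. We also do not optimize the polynomial factors in the running times, whereas the algorithm of \cite{HZ23} is near-linear in $m$ when $k/\min_i\xi_i$ is small.

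\paragraph{Paper organization.}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:cutting} constructs the weak cuttings, and Section~\ref{sec:plane} uses them in the planar algorithm. Sections~\ref{sec:any} and~\ref{sec:linear} treat arbitrary dimension, and depend only on Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Hidden constants may depend on $d$, and $\log x$ stands for $\max(1,\log_2x)$. We assume $\opt\ge1$; clearly $\opt\le m$. Cells are open and full-dimensional. For a point $z$ on no plane of $L$, let $\cell(z,L)$ be the cell of $\Arr(L)$ that contains $z$. A plane \emph{splits} a point set if it has points of the set on both sides. For a function $f$ and a finite set $Y$, write $f(Y)=\sum_{y\in Y}f(y)$.

The \emph{dual} of the plane $h: x_d=a_1x_1+\cdots+a_{d-1}x_{d-1}+a_d$ is the point $h^\star=(a_1,\ldots,a_d)$. The planes through a point $z$ dualize to the points of a plane $z^\star$. A set $X$ of non-vertical planes is \emph{generic} if its planes avoid $P$ and their duals are in general position. For $d=2$ we also require that the vertices of $\Arr(X)$ have distinct $x$-coordinates, none of them shared with a point of $P$. We work in the real RAM model, with the usual small perturbations.

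\begin{theorem}[\cite{HJ18}]\label{thm:greedy}
A solution of size $O(\opt\log m)$ can be computed in deterministic polynomial time.
\end{theorem}

\subsection{Corridors and partitions}

Let $\Delta$ be a closed bounded $d$-simplex in the dual space. Its \emph{walls} are the $d+1$ planes dual to its vertices. Its \emph{corridor} is the union of all planes $h$ with $h^\star\in\Delta$. Thus $z$ lies in the corridor if and only if $z^\star$ meets $\Delta$. The following way of replacing a plane by walls appears, for $d=2$, in \cite{HZ23}.

\begin{lemma}\label{lem:walls}
Let $W$ be the walls of $\Delta$, and let $z$ be outside the corridor of $\Delta$. Then no plane $h$ with $h^\star\in\Delta$ meets $\cell(z,W)$.
\end{lemma}
\begin{proof}
Since $z^\star$ misses $\Delta$, the walls all pass strictly above $z$, or all pass strictly below it. The same holds at every point of $\cell(z,W)$, and it then holds for every convex combination of the walls.
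\end{proof}

\begin{theorem}[Partition theorem, \cite{Mat92}]\label{thm:partition}
Let $X$ be a generic set of at most $n$ planes, and let $1\le M\le n/(4d)$. In deterministic polynomial time, one can divide $X$ into $O(M)$ \emph{classes} of size at most $n/M$, and enclose the duals of each class in a closed bounded $d$-simplex, so that every plane of the dual space meets $O(M^{1-1/d})$ of the simplices. The vertices of all these simplices are in general position, and their walls avoid $P$.
\end{theorem}

In \cite{Mat92} the simplices are relatively open and possibly unbounded. Here they are full-dimensional, since each holds at least $d+1$ points in general position. To get the form above, shrink and clip each of them to a compact polytope with $O(1)$ facets that still contains its class. Then triangulate it, divide the class accordingly, and enlarge each piece slightly and generically.

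We speak of the walls and the corridor of a class, meaning those of its simplex. Every point lies in the corridors of $O(M^{1-1/d})$ classes.

\subsection{Penalties and reweighting}

All our algorithms work with an integer guess $t\ge1$ for $\opt$.

\begin{defn}
Let $X$ be a generic set of $n$ planes. A \emph{penalty} is a function $f:X\to[0,1]$ such that
\[
f(X)\le \frac{n}{4t},\qquad\text{and}\qquad f(O)\ge1\ \text{ for every solution $O\subseteq X$ with $|O|\le t$.}
\]
A \emph{rounding procedure} receives a generic set $X$ of at least $n_0$ planes, for a threshold $n_0=(2t)^{O(1)}$ of its choice. It either \emph{succeeds} and outputs a set of planes, or returns a penalty.
\end{defn}

\begin{lemma}\label{lem:mwu}
If $t\ge\opt$, then any rounding procedure can be made to succeed within $O(t\log m)$ calls, each with $|X|=O(n_0m^d)$. The additional work is deterministic and polynomial in $m$ and $t$.
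\end{lemma}
\begin{proof}
Let $H$ contain one non-vertical plane avoiding $P$ for each bipartition of $P$ by a plane, and put $N=|H|=O(m^d)$. Fix an optimal solution $O\subseteq H$. Initially each $h\in H$ has weight $w(h)=1$.

In a round, form $X$ by replacing each $h$ with $\lceil Nn_0\,w(h)/w(H)\rceil$ generically perturbed copies, all inducing the same bipartition as $h$. Then $Nn_0\le|X|\le2Nn_0$. Suppose that the procedure returns a penalty $f$. Let $g(h)$ be the minimum of $f$ over the copies of $h$, and multiply $w(h)$ by $1+g(h)$. The total weight increases by
\[
\sum_{h\in H}w(h)g(h)\le\frac{w(H)}{Nn_0}f(X)\le\frac{w(H)}{2t}.
\]
The minimizing copies of the planes of $O$ form a solution, so $g(O)\ge1$, and $\prod_{h\in O}w(h)$ at least doubles. After $j$ such rounds we have $2^j\le w(H)^t\le N^te^{j/2}$. Hence $j=O(t\log m)$.
\end{proof}

We always abort after this number of rounds. An aborted run shows that $\opt>t$.

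\subsection{Random samples}

Let $R$ contain each element of a finite set independently. Harris's inequality \cite{Har60} says that increasing events in $R$ are positively correlated, and that an increasing and a decreasing event are negatively correlated. We use it to pass from one cell to all the cells.

\begin{lemma}\label{lem:union}
Let $W$ and $X$ be finite sets of lines in the plane, where the lines of $W$ are not all parallel. Let $R$ contain each line of $X$ independently with probability $\pi$. Call some regions \emph{large}, so that every superset of a large region is large. Suppose that $\cell(z,W\cup R)$ is large with probability at most $\eta$, for each point $z$ on no line of $W\cup X$. Then $\Arr(W\cup R)$ has a large cell with probability at most $2(|W|+\pi|X|)^2\eta$.
\end{lemma}
\begin{proof}
Consider two lines $g,h\in W\cup X$ that cross at a point $x$. In each of their four quadrants fix a point $z$ on no line, so close to $x$ that the segment $xz$ meets only lines through $x$. Every cell of $\Arr(W\cup R)$ has a corner formed by two lines $g,h\in W\cup R$, and it contains one of their four points.

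The event $g,h\in W\cup R$ is increasing, and the event that $\cell(z,W\cup R)$ is large is decreasing. So both occur with probability at most $\eta\Pr[g,h\in W\cup R]$. The sum of $\Pr[g,h\in W\cup R]$ over all pairs is at most $(|W|+\pi|X|)^2/2$.
\end{proof}

\section{Weak $\eps$-cuttings without the logarithms}\label{sec:cutting}

In this section and the next, $d=2$. The plan is to cut the plane into vertical slabs, inside which the lines of a class rarely cross each other. A sampled line then hides most of the lines of its class that lie behind it. Oversampling and vertical cuts are also used in \cite{HZ23}, and combining slabs with a sparse set of pairs is in the spirit of \cite{Rub22}.

Given a division of the lines into groups, a line is \emph{$u$-tangled} in an open vertical slab if it crosses more than $u$ lines of its own group there.

\begin{lemma}\label{lem:slabs}
Let a generic set of $n$ lines be divided into groups of size at most $n/M$, and let $u,v>0$. One can compute at most $v$ vertical lines, avoiding $P$, such that in each resulting open slab at most $n^2/(Mvu)$ lines are $u$-tangled.
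\end{lemma}
\begin{proof}
There are at most $n^2/(2M)$ crossings between lines of the same group. Sort them from left to right, and draw a vertical line through every $(\lfloor n^2/(2Mv)\rfloor+1)$th one. Each open slab contains at most $n^2/(2Mv)$ of these crossings, and each crossing involves two lines.
\end{proof}

\begin{theorem}\label{thm:cutting}
Let $X$ be a generic set of $n$ lines, and let $\eps\in(0,1]$. A weak $\eps$-cutting for $X$ with $O(\eps^{-3/2})$ lines, all avoiding $P$, can be computed in expected polynomial time.
\end{theorem}
\begin{proof}
For $r\ge1$ we find $O(r^{3/2})$ lines such that each cell meets $O(n/r)$ lines of $X$. Taking $r=O(1/\eps)$ then proves the theorem. If $n\le8r^{3/2}$ we return $X$, so assume otherwise, and put $u=n/r^{3/2}$.

Apply Theorem~\ref{thm:partition} with $M=r$. Apply Lemma~\ref{lem:slabs} to the classes with $v=r^{3/2}$, so that each slab has at most $n/r$ lines that are $u$-tangled. Let $W$ consist of the walls of all the classes and the vertical lines. Let $R$ contain each line of $X$ independently with probability $1/u$.

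Fix a point $z$ on no line of $W\cup X$, let $\sigma$ be its slab, and put $F=\cell(z,W\cup R)$. By Lemma~\ref{lem:walls}, a line of $X$ that meets $F$ belongs to one of the $O(\sqrt r)$ classes whose corridors contain $z$. For each such class, discard the lines that are $u$-tangled in $\sigma$. List the remaining lines above $z$ in the order in which the upward ray from $z$ meets them, and do the same below $z$. We get at most $q=\lceil c\sqrt r\rceil$ disjoint lists, where $c$ is a sufficiently large constant.

In one list, let $g$ be the first line that belongs to $R$, and let $G$ be the number of lines before it. If there is no such line, let $G$ be the length of the list. A line after $g$ that does not cross $g$ in $\sigma$ stays beyond $g$ throughout $\sigma$, and so misses $F$. As $g$ is not $u$-tangled, at most $G+u$ lines of the list meet $F$.

Reveal $R$ by scanning the lists one after another, leaving each list at its first sampled line. If the numbers $G$ sum to more than $8qu$, then the first $\lceil8qu\rceil$ trials have at most $q$ successes. By Chernoff's inequality, this has probability at most $e^{-q}$. So, with probability at least $1-e^{-q}$, the cell $F$ meets at most
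\[
n/r+9qu=O(n/r)
\]
lines of $X$. By Lemma~\ref{lem:union}, this bound holds for all the cells, except with probability $O(r^3e^{-q})\le1/4$. Also, $|R|\le4r^{3/2}$ with probability at least $3/4$. We resample until both conditions hold, and return $W\cup R$.
\end{proof}

\begin{remark}
Weak $\eps$-cuttings of this size exist for every finite set of lines. Perturb the lines, let the perturbation tend to zero, and take a subsequence along which each line of the cutting converges or escapes to infinity. Suppose a cell of the limit met too many lines. Then so would the interior of a compact convex subset of this cell, and this would persist under small perturbations, a contradiction.
\end{remark}

\section{The reduction problem: Approximation algorithm in the plane}\label{sec:plane}

We describe a rounding procedure for a guess $t$ and a generic set $X$ of $n\ge t^2$ lines. Let $C$ be an absolute constant, fixed in Lemma~\ref{lem:cost}, and set
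\[
s=\frac{\log_2t}{40C},\qquad r=\frac ts,\qquad u=\frac n{r^{3/2}},\qquad I=\lceil\log_2(Cs)\rceil,\qquad u_i=\frac{u}{16^i}\quad(0\le i\le I).
\]
We assume $t\ge t_0$, for a constant $t_0$ that is sufficiently large in terms of $C$. In particular, $s\ge1$, $u_I\ge1$ and $64^I\le\sqrt r$. Our target is $O(r^{3/2})$ lines. In this section $R$ always denotes a sample containing each line of $X$ independently with probability $1/u$.

\subsection{The fixed lines}

Divide $X$ into $O(r)$ classes of size at most $n/r$, by Theorem~\ref{thm:partition}. For each $i=0,\ldots,I$, apply that theorem to every class, with $M=64^i$. This gives $O(64^ir)$ \emph{subclasses of level $i$}, each of size at most $n/(64^ir)$. Let $W$ consist of the following lines.
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item The walls of all the classes, and of all the subclasses of all levels.
\item A weak $(1/r)$-cutting for $X$, and a weak $r^{-1/3}$-cutting for each class, from Theorem~\ref{thm:cutting}.
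\item For each $i$, the vertical lines that Lemma~\ref{lem:slabs} gives for the subclasses of level $i$, with $v=2^{-i}r^{3/2}$. They bound the \emph{slabs of level $i$}.
\end{enumerate}
The three parts have $O(64^Ir)$, $O(r^{3/2}+r\cdot r^{1/2})$ and $O(r^{3/2})$ lines, so $|W|=O(r^{3/2})$. In a slab of level $i$, the number of lines that are $u_i$-tangled, with respect to the subclasses of level $i$, is at most
\begin{equation}\label{eq:tangled}
\frac{n^2}{64^ir\cdot2^{-i}r^{3/2}\cdot16^{-i}u}=2^{-i}\,\frac nr.
\end{equation}

\subsection{Shields and costs}

Fix a point $z$ on no line of $W\cup X$. The definitions below depend only on $\cell(z,W\cup X)$.

A line of $X$ is \emph{live} if it meets $\cell(z,W)$. By (B), at most $n/r$ lines are live, and each class has at most $n/r^{4/3}$ live lines. A \emph{shield} of a live line $\ell$ is a line $g$ in the class of $\ell$, such that $\ell$ misses $\cell(z,W\cup\{g\})$. The \emph{rank} of $\ell$ is the least $i\in\{0,\ldots,I\}$ such that $\ell$ has at least $u_i$ shields. If there is no such $i$, the rank is $\infty$.

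\begin{lemma}\label{lem:rank}
For $0\le i\le I$, the number of live lines of rank greater than $i$ is $O(2^{-i}n/r)$. The hidden constant does not depend on $C$.
\end{lemma}
\begin{proof}
By (A) and Lemma~\ref{lem:walls}, if a line is live then $z$ lies in the corridor of its class, and in that of its subclass of level $i$. Hence the live lines come from $O(\sqrt r)\cdot O(8^i)$ subclasses of level $i$.

Let $\sigma$ be the slab of level $i$ containing $z$, and let $\ell$ be a live line that is not $u_i$-tangled in $\sigma$. Suppose that at least $2u_i$ lines of its subclass cross the open vertical segment from $z$ to $\ell$. At least $u_i$ of them do not cross $\ell$ in $\sigma$. Each of these separates $z$ from $\ell\cap\sigma$, and is therefore a shield of $\ell$. So $\rank(\ell)\le i$.

In each subclass, at most $2(2u_i+1)$ lines have fewer than $2u_i$ lines of the subclass between them and $z$. With \eqref{eq:tangled}, the number in question is at most
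\[
2^{-i}n/r+O(8^i\sqrt r\cdot u_i)=O(2^{-i}n/r).\qedhere
\]
\end{proof}

Define the \emph{cost} of a live line by
\[
f_z(\ell)=\min\Bigl(1,\frac{1+\rank(\ell)}{Cs}\Bigr),
\]
and let the other lines of $X$ have cost $0$.

\begin{lemma}\label{lem:cost}
If $C$ is a sufficiently large absolute constant, then $f_z(X)\le n/(8t)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rank}, the sum of $1+\rank(\ell)$ over the live lines of finite rank is at most $n/r+\sum_iO(2^{-i}n/r)=O(n/r)$. There are $O(2^{-I}n/r)$ lines of infinite rank, and $2^I\ge Cs$. So $f_z(X)=O(n/(Csr))=O(n/(Ct))$.
\end{proof}

For a set $J$ of classes, let $R_J$ be the part of $R$ that lies in these classes, and put
\[
\phi_z(J)=\Pr\bigl[\cell(z,W\cup R_J)\text{ is good}\bigr],\qquad \beta=16^{-Cs}=t^{-1/10}.
\]
The next lemma says that the sample has a fair chance of imitating, at $z$, any solution of small cost.

\begin{lemma}\label{lem:imitate}
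Let $O\subseteq X$ be a solution with $f_z(O)<1$, and let $J$ be the set of classes of the live lines of $O$. Then $|J|\le Cs$ and $\phi_z(J)\ge\beta$.
\end{lemma}
\begin{proof}
The live lines of $O$ have finite ranks, and $\sum(1+\rank(\ell))<Cs$ over these lines. This bounds $|J|$. A live line of rank $i$ has a shield in $R$ with probability at least
\[
1-(1-1/u)^{u_i}\ge1-\exp(-16^{-i})\ge16^{-(1+i)}.
\]
These events are increasing. By Harris's inequality, with probability at least $16^{-Cs}$ every live line of $O$ has a shield in $R$, and hence in $R_J$. In that case no line of $O$, live or not, meets $\cell(z,W\cup R_J)$. This cell then lies inside a cell of $\Arr(O)$, and is good.
\end{proof}

\subsection{The rounding attempt}

Pick one point in each cell of $\Arr(W\cup X)$, and let $Z$ be the set of those points $z$ for which $\cell(z,W)$ is bad. For every $z\in Z$, and every nonempty set $J$ of at most $Cs$ classes, estimate $\phi_z(J)$ by independent trials, to within $\beta/4$. There are $2^{O(\log^2t)}$ sets $J$. By Chernoff's inequality, polynomially many trials for each pair $(z,J)$ make all the estimates correct with high probability. We assume from now on that they are.

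Call $J$ \emph{helpful} for $z$ if its estimate is at least $3\beta/4$. Thus $J$ is helpful if $\phi_z(J)\ge\beta$, and every helpful $J$ has $\phi_z(J)\ge\beta/2$. For each $z\in Z$, greedily choose a maximal family $\mathcal J_z$ of pairwise disjoint helpful sets. There are two cases.

\paragraph{Some family has fewer than $t^{1/5}$ sets.}
Let $\mathcal J_z$ be this family, and let $Y$ be the set of lines that are live for $z$ and belong to a class used in $\mathcal J_z$. As $t\ge t_0$,
\[
|Y|\le t^{1/5}\cdot Cs\cdot\frac{n}{r^{4/3}}\le\frac n{8t}.
\]
We return the function $f$ that equals $1$ on $Y$ and $f_z$ elsewhere. By Lemma~\ref{lem:cost}, $f(X)\le n/(4t)$.

Suppose that a solution $O\subseteq X$ has $f(O)<1$. Then $f_z(O)<1$ and $O\cap Y=\emptyset$. Let $J$ be the set of classes of its live lines. It is nonempty, as $\cell(z,W)$ is bad, and it is helpful by Lemma~\ref{lem:imitate}. Since $O\cap Y=\emptyset$, it is disjoint from every set in $\mathcal J_z$. This contradicts maximality, so $f$ is a penalty.

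\paragraph{Every family has at least $t^{1/5}$ sets.}
Draw a fresh sample $R$. For $z\in Z$, the samples $R_J$ with $J\in\mathcal J_z$ are independent. Therefore
\[
\Pr\bigl[\cell(z,W\cup R)\text{ is bad}\bigr]\le(1-\beta/2)^{t^{1/5}}\le\exp(-t^{1/10}/2).
\]
This bound holds for every point $z$ off the lines, since the probability is zero when $\cell(z,W)$ is good. By Lemma~\ref{lem:union}, $W\cup R$ fails to be a solution with probability $O(t^3)\exp(-t^{1/10}/2)\le1/4$. Moreover, $|R|\le4r^{3/2}$ with probability at least $3/4$. So, with high probability, one of $O(\log m)$ samples gives a solution with $O(r^{3/2})$ lines. We verify it and output it.

\subsection{The result}

\begin{theorem}\label{thm:plane}
For the reduction problem in the plane, there is a randomized algorithm with expected polynomial running time that always returns a solution. With high probability, this solution has $O\bigl((\opt/\log\opt)^{3/2}\bigr)$ lines.
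\end{theorem}
\begin{proof}
Put $t_1=\max(t_0,\lceil\log^3m\rceil)$. For each $t=t_0,\ldots,t_1$, run Lemma~\ref{lem:mwu} with the rounding procedure above, abandoning the guess if an attempt produces nothing. Run also the algorithm of Theorem~\ref{thm:greedy}, and return the smallest solution found. Since $2^{O(\log^2t_1)}=m^{o(1)}$, the running time is polynomial. With high probability, all the rounding attempts behave as described.

If $\opt\le t_1$, the guess $t=\max(t_0,\opt)$ succeeds, and gives $O((t/\log t)^{3/2})$ lines. Otherwise $\log m\le\opt^{1/3}$, and the greedy solution has only $O(\opt^{4/3})$ lines.
\end{proof}

\section{The reduction problem: Approximation algorithms in any dimension}\label{sec:any}

\subsection{A constant factor approximation}

Let $X$ be a generic set of $n\ge4dM$ planes, divided into classes by Theorem~\ref{thm:partition}. The parameter $M$ will be polynomial in $t$, so we can afford to enumerate all sets of $t$ classes.

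\begin{defn}
A set $T$ of at most $t$ classes is \emph{plausible} if every point of $P$ either lies in the corridor of a class of $T$, or lies in a good cell of the arrangement of all the walls of $T$.
\end{defn}

\begin{lemma}\label{lem:plausible}
If $O\subseteq X$ is a solution with $|O|\le t$, then the classes of its planes form a plausible set.
\end{lemma}
\begin{proof}
Let $p$ be outside the corridors of these classes. By Lemma~\ref{lem:walls}, the cell of $p$ in the arrangement of their walls meets no plane of $O$. So it lies inside a cell of $\Arr(O)$, and is good.
\end{proof}

The walls of a plausible set take care of all the points outside its corridors. We look for $d+1$ plausible sets such that no point lies in a corridor of each of them. Call an ordered $(d+1)$-tuple of classes, repetitions allowed, \emph{flat} if some point of $P$ lies in all $d+1$ corridors. Counts of the following kind appear in Rubin's work on point selection \cite{Rub24}. We include a proof.

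\begin{lemma}\label{lem:flat}
There are $O(M^{d+1-1/d})$ flat tuples.
\end{lemma}
\begin{proof}
Only $O(M^d)$ tuples have a repetition. Consider a flat tuple with distinct simplices $\Delta_0,\ldots,\Delta_d$. Some plane of the dual space, the zero set of an affine function $\varphi$, meets all of them. Choose distinct vertices $a_j,a_j'$ of $\Delta_j$ with $\varphi(a_j)\le0\le\varphi(a_j')$.

The affine functions that satisfy these $2(d+1)$ inequalities form a nonzero polyhedral cone in $\R^{d+1}$. The cone is pointed, since the chosen vertices affinely span $\R^d$. A function on one of its extreme rays vanishes at $d$ affinely independent chosen vertices. Thus some plane spanned by $d$ of the vertices meets all $d+1$ simplices.

These vertices belong to at most $d$ of the simplices. So the tuple is determined by choosing the position of a remaining simplex, the other $d$ simplices, $d$ of their vertices, and finally a simplex that meets the spanned plane. There are $O(M^d)\cdot O(M^{1-1/d})$ such choices.
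\end{proof}

\begin{lemma}\label{lem:decide}
Given $t\ge1$, a deterministic algorithm with running time $2^{O(t\log t)}m^{O(1)}$ either computes a solution with at most $(d+1)^2t$ planes, or correctly reports that $\opt>t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mwu}, it is enough to give a rounding procedure. Put $\Lambda=4t^{d+1}$. By Lemma~\ref{lem:flat}, we can choose $M=O(\Lambda^{d(d+1)})$ so that there are fewer than $(M/\Lambda)^{d+1}$ flat tuples.

For $0\le j\le d+1$, call a $j$-tuple of classes \emph{risky} if it is a prefix of at least $(M/\Lambda)^{d+1-j}$ flat tuples. The empty tuple is not risky, and a $(d+1)$-tuple is risky exactly when it is flat. If $j\le d$ and a $j$-tuple is not risky, then fewer than $M/\Lambda$ classes extend it to a risky $(j+1)$-tuple.

We choose plausible sets $T_1,\ldots,T_{d+1}$ in turn, so that $T_1\times\cdots\times T_j$ never contains a risky tuple. Suppose that $T_1,\ldots,T_j$ have been chosen, where $0\le j\le d$. Let $B$ be the set of classes that extend some tuple of $T_1\times\cdots\times T_j$ to a risky one. Then
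\[
|B|\le t^dM/\Lambda=M/(4t),
\]
so the classes of $B$ hold at most $n/(4t)$ planes. Search exhaustively for a plausible set disjoint from $B$. If there is one, take it as $T_{j+1}$. If there is none, then by Lemma~\ref{lem:plausible} every solution $O\subseteq X$ with $|O|\le t$ uses a plane from a class of $B$. The indicator function of these planes is then a penalty, and we return it.

If all $d+1$ sets are found, we output their walls, at most $(d+1)^2t$ planes. No tuple of $T_1\times\cdots\times T_{d+1}$ is flat, so each $p\in P$ is outside all the corridors of some $T_j$. The cell of $p$ is good already in the arrangement of the walls of $T_j$. Hence the output is a solution.

Each search examines $O(M)^t=2^{O(t\log t)}$ sets, and tests each of them in polynomial time. The remaining work is polynomial in $m$ and $t$.
\end{proof}

Trying $t=1,2,3,\ldots$ until the first success gives the following.

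\begin{theorem}\label{thm:fpt}
For the reduction problem in $\R^d$, a solution with at most $(d+1)^2\,\opt$ planes can be computed deterministically in $2^{O(\opt\log\opt)}m^{O(1)}$ time.
\end{theorem}

\subsection{Trading time for size}

When $\opt$ is too large for this search, we break the instance into pieces with small optima. We use ordinary cuttings \cite{Cha93}: given $n$ planes and $1\le\lambda\le n$, one can subdivide $\R^d$, in deterministic polynomial time, into $O(\lambda^d)$ possibly unbounded simplices, so that the interior of each meets at most $n/\lambda$ of the planes.

\begin{lemma}\label{lem:tradeoff}
For every integer $\tau\ge1$, a solution of size $O\bigl(\opt\,(1+\opt/\tau)^{d-1}\bigr)$ can be computed deterministically in $2^{O(\tau\log\tau)}m^{O(1)}$ time.
\end{lemma}
\begin{proof}
Try $t=1,2,3,\ldots$ until the first success. For $t\le\tau$, use Lemma~\ref{lem:decide}. For $t>\tau$, use Lemma~\ref{lem:mwu} with the following rounding procedure, for $n=|X|\ge4t$.

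Compute a cutting for $X$ with $\lambda=4t/\tau$. Choose a short generic vector $y$, so that no point of $P+y$ lies on a plane supporting a facet of the cutting, and no plane of $X$ meets a segment from $p$ to $p+y$ with $p\in P$. For a simplex $\sigma$ of the cutting, put $Q_\sigma=\{p\in P: p+y\in\sigma\}$. These sets partition $P$, and at most $n/\lambda$ planes of $X$ split any one of them. The $O(\lambda^d)$ facet planes, translated by $-y$, avoid $P$ and separate any two points of different sets $Q_\sigma$.

For each $\sigma$, apply Lemma~\ref{lem:decide} with the guess $\tau$ to the sets $P_i\cap Q_\sigma$, keeping the original capacities. If every call returns a solution, we output all these solutions together with the translated facet planes. This solves the whole instance, with $O(\lambda^d\tau)=O(t\,(t/\tau)^{d-1})$ planes.

Otherwise, for some $\sigma$, every solution has more than $\tau$ planes that split $Q_\sigma$. Let $f$ equal $1/\tau$ on the planes of $X$ that split $Q_\sigma$, and $0$ elsewhere. Then $f(X)\le n/(\lambda\tau)=n/(4t)$, so $f$ is a penalty.

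The first success occurs at some $t\le\opt$, which gives the bound.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:main}
For the reduction problem in $\R^d$, one can compute deterministically:
\begin{enumerate}[label=\textup{(\Alph*)},itemsep=0pt]
\item a solution of size $O\bigl(\opt^{2-1/d}\log^{1-1/d}\opt\bigr)$, in polynomial time;
\item for any fixed $\delta\in(0,1)$, a solution of size $O(\opt^{1+\delta})$, in $2^{O(\log^{1/\delta}m\,\log\log m)}$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
In both parts we run the algorithms of Lemma~\ref{lem:tradeoff} and Theorem~\ref{thm:greedy}, and return the smaller solution.

(A) Take $\tau=\lceil\log m/\log\log m\rceil$, for which the running time is polynomial. Put $\rho=(\opt\log\opt)^{1-1/d}$. If $\log m\le\rho$, the greedy solution has size $O(\rho\cdot\opt)$. Otherwise $\tau=\Omega(\rho/\log\opt)$, so $\opt/\tau=O((\opt\log\opt)^{1/d})$. Then Lemma~\ref{lem:tradeoff} gives size $O(\rho\cdot\opt)$.

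(B) Take $\tau=\lceil\log^{1/\delta}m\rceil$. If $\opt\le\tau$, then Lemma~\ref{lem:tradeoff} gives size $O(\opt)$. Otherwise $\log m\le\opt^\delta$, and the greedy solution has size $O(\opt^{1+\delta})$.
\end{proof}

\section{Two settings with near-linear solutions}\label{sec:linear}

Consider a finite multiset of affine functions on $\R^d$. Every simplex, of any dimension, defines the range of those functions that take both signs on it. This range space has bounded VC dimension. So there is an \emph{$\eps$-net}: a subset of size $O(\eps^{-1}\log\eps^{-1})$ that meets every range containing at least an $\eps$ fraction of the functions \cite{HW87}. It can be found in deterministic polynomial time \cite{Mat95}.

In both proofs below we give a rounding procedure, and apply Lemma~\ref{lem:mwu} for $t=1,2,3,\ldots$ until the first success.

\subsection{Slack in the capacities}

\begin{theorem}\label{thm:slack}
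For $\delta\in(0,1]$, one can compute in polynomial time $O\bigl((\opt/\delta)\log(\opt/\delta)\bigr)$ planes, such that every cell of their arrangement contains at most $(1+\delta)b_i$ points of $P_i$, for all $i$.
\end{theorem}
\begin{proof}
Let $L\subseteq X$ be an $\eps$-net for the affine functions defining $X$, with $\eps=\delta/(8t)$. If $L$ has the required property, output it. Otherwise some cell of $\Arr(L)$ contains a set $Q\subseteq P_i$ with $|Q|>(1+\delta)b_i$. Fix $p\in Q$, let $g(h)$ be the fraction of $Q$ that $h$ separates from $p$, and put $f=\min(1,2g/\delta)$.

Each point of $Q$ is separated from $p$ by at most $\eps n$ planes of $X$, so $f(X)\le2\eps n/\delta=n/(4t)$. A solution $O$ separates at least $|Q|-b_i\ge\delta|Q|/2$ points of $Q$ from $p$. Hence $g(O)\ge\delta/2$ and $f(O)\ge1$. So $f$ is a penalty.
\end{proof}

\subsection{Points on a grid}

\begin{theorem}\label{thm:grid}
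If $P\subseteq\{0,\ldots,U\}^d$, with $U\ge2$, then a solution of size $O(\opt\log\opt\log U)$ can be computed in time polynomial in $m$ and $\log U$.
\end{theorem}
\begin{proof}
For each $h\in X$, find an affine function that is nonzero on $P$, induces the same bipartition as $h$, and has integer coefficients of absolute value $U^{O(1)}$. Linear programming and Cramer's rule provide one. Let $\mathcal N$ be a $1/(4t)$-net for these functions. Let $L$ consist of the planes
\[
\varphi(x)=i2^j+\tfrac12,\qquad \varphi\in\mathcal N\text{ non-constant},\quad |i|\le2(d+2),\quad 0\le j\le c\log U,
\]
where $i,j$ are integers and $c$ is a sufficiently large constant. These $O(t\log t\log U)$ planes avoid $P$. If $L$ is a solution, output it. Otherwise let $Q$ be the set of points of $P$ in a bad cell. Every solution splits $Q$. We claim that at most $n/(4t)$ planes of $X$ split $Q$, so that their indicator function is a penalty.

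Let $S_0$ be a simplex with vertices in $Q$ that has maximum volume in the affine hull of $Q$. The barycentric coordinates of the points of $Q$ with respect to $S_0$ lie in $[-1,1]$. Hence $Q\subseteq S$, where $S$ is $S_0$ scaled by $d+2$ about its centroid.

If the claim fails, then some $\varphi\in\mathcal N$ takes both signs on $S$. Write $\varphi(S_0)=[a,a+w]$, with integers $a$ and $1\le w\le U^{O(1)}$. The interval $\varphi(S)$ has length $(d+2)w$, and contains both $0$ and $[a,a+w]$. Choose $j$ with $2^j\le w<2^{j+1}$. One of the integers $a,\ldots,a+w-1$ has the form $i2^j$, and then $|i|\le2(d+2)$. The corresponding plane of $L$ splits the vertices of $S_0$. This is impossible, as they lie in one cell of $\Arr(L)$.
\end{proof}

\section{Conclusions}

The reduction problem has a constant factor approximation in fixed-parameter time, and an $O(\opt^\delta)$ factor approximation in quasi-polynomial time. In polynomial time we obtained solutions of size $o(\opt^{3/2})$ in the plane, and of size roughly $\opt^{2-1/d}$ in $\R^d$. In each case the gain comes from letting the rounding step search for small solutions, and from turning a failed search into an inequality.

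The main question remains open: can a solution of size $\opt^{1+o(1)}$ always be found in polynomial time? By Theorems~\ref{thm:greedy} and~\ref{thm:fpt}, the bound $O(\opt^{1+\delta})$ is missing only for instances with $\log m/\log\log m<\opt<\log^{1/\delta}m$. By Theorem~\ref{thm:grid}, an integer instance of this kind must also have coordinates with more than $\opt^\delta/\log\opt$ bits. Weak $\eps$-cuttings of size $\eps^{-1-o(1)}$ would settle the question, but we do not know how to lower the exponent $3/2$ in Theorem~\ref{thm:cutting}.

\end{document}
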